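\documentclass[12pt]{article}
\title{Optimal rates of amenability for linear- and quadratic-activity
automaton groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[round,authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem*{question*}{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathfrak M}
\renewcommand{\L}{\mathfrak L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\Hel}{\mathsf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\Fol}{\text{\normalfont F\o l}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\ang}[1]{\langle\hspace{-0.2em}\langle #1
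  \rangle\hspace{-0.2em}\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\maketitle

\begin{abstract}
  We show that every linear-activity automaton group has F\o lner function
  at most $\exp\exp(r^{2-\eps})$ and return probability at least
  $\exp(-t/(\log t)^{1+\eps})$ for some $\eps>0$, and that in neither bound
  does one $\eps$ serve for all such groups. For quadratic activity the
  bounds are $\exp\exp(r^{1/\eps})$ and $\exp(-t/(\log t)^{\eps})$, and they
  are optimal in the same sense.
\end{abstract}

\section{Introduction}

Groups generated by finite automata supply many of the known amenable groups
that are not elementary amenable, among them the Grigorchuk group and the
Basilica group. \citet{Sidki00} sorted automata by their {\bf activity}, the
number of words of length $n$ after which the automaton still acts
non-trivially. This number grows either exponentially or like $n^d$ for an
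integer $d$, the {\bf degree}. Sidki asked whether polynomial activity forces
amenability. \citet*{BKN} proved that it does in degree $0$, and
\citet*{AAV13} proved it in degree $1$. Degree $2$ was settled by
\citet*{AAV25}, using the recurrence criterion of \citet*{JNS}.

Amenability has two standard quantitative forms. For a group $G$ with finite
symmetric generating set $S$, the {\bf F\o lner function} $\Fol(r)$ is the
least size of a finite non-empty set $\Omega\subset G$ with
$\sum_{s\in S}|s\Omega\setminus\Omega|\le|\Omega|/r$. For a symmetric
probability measure $\zeta$ on $G$ with finite generating support, the
{\bf return probability} is $p_{t}=\zeta^{*t}(1)$. The group is amenable if
and only if $\Fol$ is finite, and if and only if $p_{2t}=e^{-o(t)}$. In
degree $0$, \citet{BKN} obtain $p_{2t}\ge\exp(-Ct^{a})$ with $a<1$. The
theorems in degrees $1$ and $2$ come with no rate.

\begin{question*}
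  How large can the F\o lner function of an automaton group of degree $1$ or
  $2$ be, and how small can its return probability be?
\end{question*}

Our main result answers this. All statements hold for every choice of $S$ and
$\zeta$.

\begin{maintheorem}\label{T:main}
  Let $d\in\{1,2\}$.
  \begin{enumerate}
  \item[(a)] For every automaton group of degree at most $d$ there is
    $\gamma>2-d$ such that, for all large $r$ and $t$,
    \[
    \Fol(r)\le\exp\exp\big(r^{2/\gamma}\big),\qquad
    p_{2t}\ge\exp\Big(-\frac{t}{(\log t)^{\gamma}}\Big).
    \]
  \item[(b)] For every $\gamma>2-d$ there is an automaton group of degree $d$
    such that, for all large $r$ and $t$,
    \[
    \Fol(r)\ge\exp\exp\big(r^{2/\gamma}\big),\qquad
    p_{2t}\le\exp\Big(-\frac{t}{(\log t)^{\gamma}}\Big).
    \]
  \end{enumerate}
\end{maintheorem}

\begin{example*}
  The long-range group, generated by $a=\ang{a,b}$ and $b=\ang{b,1}(01)$, is
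  the motivating example of \citet{AAV13}. It has degree $1$, so its return
  probability satisfies $-\log p_{2t}=o(t/\log t)$.
\end{example*}

Every automaton group of degree $d$ embeds in one of the {\bf mother groups}
$\M_{m,d}$, where $m$ is the size of the alphabet. Theorem~\ref{T:main}
follows from two estimates for these groups.

\begin{maintheorem}[Small F\o lner sets exist]\label{T:upper}
  Let $d\in\{1,2\}$, $m\ge2$ and $\gamma=3-d-\log_m(m-1)$. For every finitely
  generated subgroup of $\M_{m,d}$ there is $C$ such that, for large $r$ and
  $t$,
  \[
  \Fol(r)\le\exp\exp\big(C(r\log r)^{2/\gamma}\big),\qquad
  p_{2t}\ge\exp\Big(-\frac{Ct(\log\log t)^2}{(\log t)^{\gamma}}\Big).
  \]
\end{maintheorem}

\begin{maintheorem}[F\o lner sets are large]\label{T:lower}
  Let $d\in\{1,2\}$, let $m$ be sufficiently large, and let
  $\gamma'=2-d+3500/\log m$. For $\M_{m,d}$ there is $c>0$ such that, for
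  large $r$ and $t$,
  \[
  \Fol(r)\ge\exp\exp\big(c\,r^{2/\gamma'}\big),\qquad
  p_{2t}\le\exp\Big(-\frac{c\,t}{(\log t)^{\gamma'}}\Big).
  \]
\end{maintheorem}

Both $\gamma$ and $\gamma'$ tend to $2-d$ from above as $m\to\infty$. We have
not optimized the constant $3500$, and we do not determine the exact exponent
of any single mother group.

To prove Theorem~\ref{T:upper} we turn a function of small energy on a
Schreier graph into an almost invariant product measure. This principle comes
from \citet{JM} and \citet{JNS}. It is also close to the method of
\citet{SZ}, who derive isoperimetric bounds from resistance estimates and point
out that the mother groups could be studied in this way. The exponent $\gamma$
appears in \citet{AV14}, where resistances in the level $n$ Schreier graph are
bounded above by $Cn^\gamma$. The lower bounds of \citet{AAV25} have order $n$
for $d=1$ and $\log n$ for $d=2$. These do not suffice for
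Theorem~\ref{T:main}(a), so we modify the potential that underlies their proof.

The main work is Theorem~\ref{T:lower}. A measure is far from invariant if it
gives a substantial mean to a bounded function that changes sign under a
generator. A generator of degree $d$ applies the same element of degree $d-1$
at every level along the zero ray. We can therefore add up such functions from
$n$ different levels. If they were independent, the means would grow like $n$
and the fluctuations like $\sqrt n$, so each degree would gain a factor
$\sqrt n$. In an arbitrary F\o lner set, however, the levels may be strongly
correlated. We choose the weights in the sum by a concave optimization that
penalizes fluctuations, and we show that the resulting correlation terms are
themselves evidence of non-invariance. The idea of building a bounded test
function recursively, from averages over many smaller copies, was suggested by
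the proof that Thompson's group $F$ is not amenable
\citep{OpenAI26,Juschenko26}. No result of those papers is used.

\paragraph{Organization.}
Section~\ref{s:mother} fixes notation and recalls the mother groups.
Section~\ref{s:potential} constructs the potential, and
Section~\ref{s:measures} deduces Theorem~\ref{T:upper}. The proof of
Theorem~\ref{T:lower} is independent of these two sections.
Section~\ref{s:cost} introduces the cost of a test function,
Section~\ref{s:sums} studies the optimized sums, and Section~\ref{s:balanced}
carries out the recursion. Theorems~\ref{T:lower} and~\ref{T:main} are proved
in Section~\ref{s:main}.

\section{Automata and mother groups}\label{s:mother}

\paragraph{Basic definitions.}
Let $X=\{0,\dots,m-1\}$, and let $W$ be the automorphism group of the rooted
tree of finite words over $X$, acting on the right. The {\bf section}
$g(v)\in W$ of $g\in W$ at a word $v$ is defined by $(vw).g=(v.g)(w.g(v))$.
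Thus
\begin{equation}\label{e:product}
  (gz)(v)=g(v)\,z(v.g).
\end{equation}
We write $g=\ang{g(0),\dots,g(m-1)}\sigma$, where $\sigma$ is the action of $g$
on $X$, and we identify $\Sym(m)$ with the elements whose first-level sections
are trivial. An {\bf automaton group} is generated by a finite subset of $W$
that is closed under taking sections. It has degree at most $d$ if each
generator has $O(n^d)$ non-trivial sections on level $n$.

A {\bf measure} will mean a finitely supported probability measure on $W$. If
$Z$ has law $\mu$, then $g\mu$ is the law of $gZ$, and $\mu(\psi)$ is the mean
of $\psi(Z)$. The symbol $\avg$ denotes a uniform average. Constants $c,C$ may
depend on $m$, $S$ and $\zeta$.

\paragraph{Level subgroups.}
Let $\Sym(m-1)$ act on the non-zero letters. The recursion
$g=\ang{g,g_1,\dots,g_{m-1}}\rho$ defines an injective homomorphism
\[
\iota:W\wr\Sym(m-1)\to W,\qquad (g_1,\dots,g_{m-1};\rho)\mapsto g.
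\]
Define finite groups
\[
\L_{-1}=\Sym(m),\qquad \L_0=\iota\big(\L_{-1}\wr\Sym(m-1)\big),\qquad
\L_i=\iota\big(\L_{i-1}^{\,m-1}\big)\quad(i\ge1).
\]
For $i\ge0$, an element of $\L_i$ replaces the $(i+1)$st non-zero letter of a
word by a non-zero letter, may change the next letter, and changes nothing
else. The mother group $\M_{m,d}$ is generated by $\L_{-1},\dots,\L_d$. It is
an automaton group of degree $d$.

\begin{theorem}[\citet{AAV13}, Section 5]\label{t:embed}
  Each automaton group of degree at most $d$ embeds in $\M_{m,d}$ for some $m$.
\end{theorem}

\section{A potential of small energy}\label{s:potential}

Put $\lambda=1-1/m$ and $\eta=1-\log_m(m-1)\in(0,1]$, so that
$\lambda=m^{-\eta}$. Let $\cO$ be the set of infinite words $x=x_1x_2\cdots$
with finitely many non-zero letters. The {\bf front} $F(x)$ is the position of
the last non-zero letter, with $F(0^\infty)=0$. For $i\ge0$, an {\bf edge of
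type $i$} is a pair of elements of $\cO$ of the form
\begin{equation}\label{e:edge}
  \{wabv,\ wab'v\},
\end{equation}
where $w$ is a finite word with exactly $i$ non-zero letters, and $a\ne0$ and
$b\ne b'$ are letters. An edge of type $-1$ is a pair $\{bv,b'v\}$. The fronts
of the two ends of an edge differ by at most $1$, and we call the larger one
the front of the edge. Let $\cE_i(h)$ be the sum of $(h(x)-h(y))^2$ over the
edges $\{x,y\}$ of type $i$.

\begin{proposition}\label{p:potential}
  For all large $n$ there is a function $\xi:\cO\to[0,1]$, depending only on
  the positions of the non-zero letters, such that $\xi(0^\infty)=1$,
  $\xi(x)=0$ when $F(x)>2n$, and
  \[
  \cE_i(\xi)\le C\lambda^n\quad(i=-1,0),\qquad
  \cE_i(\xi)\le Cn^{i-2-\eta}\log^2n\quad(i=1,2).
  \]
\end{proposition}

We start from a smoothed version of the front, which corresponds to the
weighted cutsets of \citet{AAV25}. For finite words $w$ and letters $a\ne0$,
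define $\omega(w)\in[0,1]$ by
\[
\omega(\emptyset)=0,\qquad \omega(w0)=\lambda\,\omega(w),\qquad
\omega(wa)=1-\omega(w)/m .
\]
Set $g(0^\infty)=0$ and $g(wa0^\infty)=|w|+1-\omega(w)$. Then
$F-1\le g\le F$. The {\bf stem} of the edge \eqref{e:edge} is $w$ with its
final zeros removed. Edges of type $-1$ and $0$ have empty stem.

\begin{lemma}\label{l:g}
  The sum of $(g(x)-g(y))^2$ over all edges with a given type, a given stem of
  length $p$, and a given front $F$ is at most $C\lambda^{F-p}$.
\end{lemma}

\begin{proof}
  Let $\#v$ be the number of non-zero letters of $v$. We claim that
  \begin{equation}\label{e:gradg}
    |g(x)-g(y)|\le C\lambda^{F-p}(m-1)^{-\#v}.
  \end{equation}
  The left side vanishes if $b,b'\neq0$, so let $b=0$. For the edge
  \eqref{e:edge} we have $\omega(w)\le\lambda^{|w|-p}$. If $v=0^\infty$, the
  left side is $(1+1/m)\omega(w)$ and $F=|w|+2$. Otherwise, note that
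  $\omega(wab')-\omega(wa0)=\omega(w)/m$. Appending a common letter multiplies
  the absolute difference by $\lambda$ if the letter is zero, and by
  $\lambda/(m-1)$ if it is not. This gives \eqref{e:gradg}. Type $-1$ is the
  same, with initial difference $1$.

  Let $q>p$ be the position at which $x$ and $y$ differ. The sum of
  $(m-1)^{-2\#v}$ over $v\in X^{F-q}0^\infty$ equals $\lambda^{-(F-q)}$. Hence
  the sum in the lemma is at most
  $C\lambda^{2(F-p)}\sum_{q>p}\lambda^{-(F-q)}\le C\lambda^{F-p}$.
\end{proof}

Most of the energy of $g$ thus comes from edges whose stem ends near the front.
We flatten $g$ along most of these edges by raising it there.

\begin{proof}[Proof of Proposition~\ref{p:potential}]
  Let $\delta=1/(40m\log n)$ and $\ell(L)=\log_m\max(1,\delta L)$. Write
  $x^{<p}$ for $x$ with all letters from position $p$ on replaced by zeros. By
  induction on the front, define
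  \begin{gather*}
    B_p(x)=p-1+\ell\big(p-h(x^{<p})\big)\qquad\text{when }x_p\ne0,\\
    H(x)=\max\Big\{n,\ g(x),\ \max_{p:\,x_p\ne0}B_p(x)\Big\},\qquad
    h(x)=\min\{2n,H(x)\}.
  \end{gather*}
  Then $h$ depends only on the positions of the non-zero letters. It equals
  $n$ when $F\le n$ and $2n$ when $F>2n$, and
  \begin{equation}\label{e:hbounds}
    \min\{2n,F-1\}\le h\le\max\{n,F+\log_mn\}.
  \end{equation}
  So $\cE_i(h)$ is finite, and $h$ changes by at most
  $2+\log_mn\le1/\delta$ along an edge.

  Consider an edge of type $i$ with $h(x)>h(y)$. Its front $F$ satisfies
  $n<F\le2n+1$. Moreover $h(y)=H(y)$ and $H(x)>n$. There are two cases.

  \emph{Case 1: $H(x)=g(x)$.} Then $0<h(x)-h(y)\le g(x)-g(y)$. For $i\le0$,
  Lemma~\ref{l:g} bounds the contribution of these edges to $\cE_i(h)$ by
  $C\lambda^n$. Let $i\ge1$. There are at most $Cn^{i-1}$ stems of each length
  $p\le n$, so these stems contribute at most $Cn^{i-1}$ in total. For a stem
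  of length $p\in(n,2n]$, put $L=p-h(x^{<p})$, which is determined by the stem.
  From $F\ge g(x)\ge B_p(x)$ we get $F-p\ge\ell(L)-1$. So the stem contributes
  at most
  \[
  C\lambda^{\ell(L)}\le C\delta^{-1}\max(1,L)^{-\eta}.
  \]
  There are at most $Cn^{i-1}$ possibilities for $x^{<p}$. For each of them, as
  $p$ varies, $L$ takes values spaced by $1$ in $[-\log_mn,n]$, by
  \eqref{e:hbounds}. The sum of $\max(1,L)^{-\eta}$ over these values is at
  most $Cn^{1-\eta}\log n$. Case 1 therefore contributes at most
  $Cn^{i-\eta}\log^2n$.

  \emph{Case 2: $H(x)=B_p(x)>g(x)$ for some $p$.} Put $L=p-h(x^{<p})$. Since
  $g(x)\ge p-1$, we have $\ell(L)>0$, that is, $L>1/\delta$. Let $q$ be the
  position at which $x$ and $y$ differ. If $p<q$ then $B_p(y)=B_p(x)$, contrary
  to $h(x)>h(y)$. If $p=q$ then $x^{<p}$ has front $p-1$, so $L\le2$ by
  \eqref{e:hbounds}, which is also impossible. Hence $p>q$, and
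  $\{x^{<p},y^{<p}\}$ is again an edge of type $i$. With
  $\Delta=h(y^{<p})-h(x^{<p})$ we have
  \[
  0<h(x)-h(y)\le B_p(x)-B_p(y)=\log_m\frac{L}{\max(1/\delta,L-\Delta)}.
  \]
  It follows that $\Delta>0$. As $\Delta\le1/\delta$, the denominator is at
  least $L/2$, and so $h(x)-h(y)\le3\Delta/L$.

  Now fix the shorter edge and $p$. These determine $\Delta$ and $L$, because
  $x^{<p}$ is the end with the smaller value of $h$. Since
  $F-1\le g(x)<B_p(x)$, we have $F-p<\ell(L)$. This leaves at most
  $m^{\ell(L)+1}=m\delta L$ choices for $x_p\cdots x_F$, which together
  contribute at most $9m\delta\Delta^2/L$. As $p$ varies, $L$ takes values
  spaced by $1$ in $(1,n+1]$. Summing over $p$ and over the shorter edge, we
  find that Case 2 contributes at most
  $9m\delta(1+\log(n+1))\,\cE_i(h)\le\cE_i(h)/2$.

  Thus $\cE_i(h)$ is at most twice the contribution of Case 1. Take
  $\xi=(2n-h)/n$.
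\end{proof}

\section{Almost invariant measures}\label{s:measures}

Let $\Hel(\mu,\nu)=\sum_z\big(\sqrt{\mu(z)}-\sqrt{\nu(z)}\big)^2$ be the
squared Hellinger distance. It is jointly convex, it is subadditive on product
measures, and its square root is a metric. Put
$\eps_i(\mu)=\max_{s\in\L_i}\Hel(s\mu,\mu)$. Fix a large $n$ and the function
$\xi$ of Proposition~\ref{p:potential}.

\begin{lemma}[Raising the degree]\label{l:raise}
  For every measure $\nu$ there is a measure $\mu$ such that
  $\log|\supp\mu|\le Cm^{2n}(1+\log|\supp\nu|)$ and
  \[
  \eps_i(\mu)\le C\cE_i(\xi)+C\sum_{j=1}^{i+1}n^j\eps_{i-j}(\nu),
  \qquad -1\le i\le2 .
  \]
\end{lemma}

\begin{proof}
  Let $\nu^*$ be the law of $\iota(g_1,\dots,g_{m-1};\rho)$, where the $g_j$
  have law $\nu$, $\rho$ is uniform, and all are independent. Since $\iota$ is
  a homomorphism, $\eps_i(\nu^*)\le m\,\eps_{i-1}(\nu)$ for $i\ge0$. For
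  $v\in X^{2n+1}$ set
  \[
  a_v=\tfrac\pi2\,\xi(v0^\infty),\qquad
  \nu_v=(\cos^2a_v)\,\nu+(\sin^2a_v)\,\nu^* .
  \]
  The triangle inequality in $\mathbb R^2$, applied at each point of $W$, gives
  $\Hel(\nu_v,\nu_{v'})\le(a_v-a_{v'})^2$.

  Let $Z$ act on the first $2n+1$ levels as a uniformly chosen automorphism.
  Let its sections $Z(v)$, $v\in X^{2n+1}$, have laws $\nu_v$, independently of
  this choice and of each other. Let $\mu$ be the law of $Z$. The bound on the
  support is immediate. For $s\in\L_i$, by \eqref{e:product}, the element $sZ$
  has the same description with $s(v)\nu_{v.s}$ in place of $\nu_v$. Hence
  \[
  \Hel(s\mu,\mu)\le2\sum_v(a_{v.s}-a_v)^2+2\sum_v\Hel\big(s(v)\nu_v,\nu_v\big).
  \]
  The word $(v.s)0^\infty$ has its non-zero letters in the same positions as
  $v0^\infty$ or as one of its type $i$ neighbours. So the first sum is at most
  $C\cE_i(\xi)$.

  The second sum vanishes if $i=-1$. Let $i\ge0$, and let $v$ have $j$ non-zero
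  letters. If $j=0$ then $s(v)=s$ and $\nu_v=\nu^*$, so the term is at most
  $m\,\eps_{i-1}(\nu)$. If $1\le j\le i$ then $s(v)\in\L_{i-j}$, and the term
  is at most $\eps_{i-j}(\nu)+m\,\eps_{i-j-1}(\nu)$. If $j=i+1$ and the last
  letter of $v$ is non-zero, then $s(v)\in\L_{-1}$ and $\nu_v=\nu$, so the term
  is at most $\eps_{-1}(\nu)$. In all other cases $s(v)=1$. Finally, at most
  $Cn^j$ words $v$ have $j$ non-zero letters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
  Let $\mu_{-1}$ be uniform on $\L_{-1}$, so that $\eps_{-1}(\mu_{-1})=0$.
  Apply Lemma~\ref{l:raise} three times to get $\mu_0,\mu_1,\mu_2$. For all
  three, $\eps_{-1}$ and $\eps_0$ are at most $Cn\lambda^n$. It follows that
  $\eps_1(\mu_1)$ and $\eps_1(\mu_2)$ are at most $Cn^{-1-\eta}\log^2n$, and
  then that $\eps_2(\mu_2)\le Cn^{-\eta}\log^2n$. Note that $\gamma=2-d+\eta$.
  Let $G$ be the given subgroup and $\mu=\mu_d$. Each
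  $s\in S\cup\supp\zeta$ is a product of elements of $\L_{-1},\dots,\L_d$, so
  \[
  \Hel(s\mu,\mu)\le\eps:=Cn^{-\gamma}\log^2n,\qquad
  |\supp\mu|\le\exp\exp(Cn).
  \]

  By Cauchy--Schwarz, $\|s\mu-\mu\|_1\le2\sqrt\eps$. By the co-area formula,
  some non-empty level set $\Omega=\{\mu>a\}$ satisfies
  $\sum_{s\in S}|s\Omega\setminus\Omega|\le|S|\sqrt\eps\,|\Omega|$. The same
  holds for a non-empty intersection of $\Omega$ with some coset $Gz$, which we
  translate into $G$. Taking $n$ to be a large multiple of
  $(r\log r)^{2/\gamma}$ bounds $\Fol(r)$.

  Let $f=\sqrt\mu$. Convolution by $\zeta$ is self-adjoint on $\ell^2(W)$, and
  $\langle\zeta*f,f\rangle\ge1-\eps$. By Jensen's inequality for the spectral
  measure,
  \[
  (1-\eps)^{2t}\le\|\zeta^{*t}*f\|_2^2\le\|\zeta^{*t}\|_2^2\,\|f\|_1^2
  \le p_{2t}\,|\supp\mu| .
  \]
  Take $n=\lfloor c\log t\rfloor$, with $c$ so small that
  $|\supp\mu|\le\exp\sqrt t$.
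\end{proof}

\section{Test functions and their cost}\label{s:cost}

From now on $m\ge5$. The recursion $\hat g=\ang{\hat g,g,1,\dots,1}$ defines
an injective homomorphism $g\mapsto\hat g$ of $W$. For $\sigma\in\Alt(m)$ put
$\alpha_{-1,\sigma}=\sigma$ and
$\alpha_{i+1,\sigma}=\hat\alpha_{i,\sigma}\in\L_{i+1}$. For $d=0,1,2$, let
$S_d$ consist of the $\alpha_{i,\sigma}$ with $i\le d$ and $\sigma$ of order
two. These involutions generate a subgroup $G_d$ of $\M_{m,d}$ that contains
all $\alpha_{i,\sigma}$ with $i\le d$. Write $|g|_d$ for word length with
respect to $S_d$, and put
\[
\partial_d\mu=\frac12\sum_{s\in S_d}\|s\mu-\mu\|_1 .
\]
The {\bf cost} of a bounded function $\psi:W\to\mathbb R$ in degree $d$ is
\[
[\psi]_d=\inf\{\beta\ge0:\ \mu(\psi)\le\beta\,\partial_d\mu
\text{ for all measures }\mu\}\in[0,\infty].
\]
The cost is monotone, subadditive and positively homogeneous in $\psi$, and it
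is non-increasing in $d$. Since $\|g\mu-\mu\|_1\le2|g|_d\,\partial_d\mu$, we
have
\begin{equation}\label{e:word}
  [\psi-\psi(g\,\cdot)]_d\le2|g|_d\,\|\psi\|_\infty .
\end{equation}
Call a function $Y$ on $W$ {\bf $s$-odd} if $Y(sz)=-Y(z)$ for all $z$.

\begin{lemma}[Duality]\label{l:dual}
  If $[\psi]_d\le\beta$, then there are $s$-odd functions $Y_s$, $s\in S_d$,
  with $|Y_s|\le\beta$ and $\psi\le\sum_sY_s$.
\end{lemma}

\begin{proof}
  The families $(Y_s)$ of $s$-odd functions bounded by $\beta$ form a convex
  set that is compact for pointwise convergence. The maximum of
  $\mu(\sum_sY_s)$ over this set is $\beta\,\partial_d\mu\ge\mu(\psi)$. By the
  minimax theorem, for each finite subset of $W$ there is a family with
  $\psi\le\sum_sY_s$ on that subset. Compactness gives a single family for all
  of $W$.
\end{proof}

\subsection*{Blocks of levels}

We move down the tree $k\ge2$ levels at a time. Put
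\[
o=0^k,\qquad U=1X^{k-1},\qquad N=|U|=m^{k-1},
\]
and write $\psi^v(z)=\psi(z(v))$. Let $v*g$ be the element that acts as $g$ on
the subtree at $v$ and fixes all other vertices. The point of the next lemma
is that the base $18$ does not depend on $m$.

\begin{lemma}[Short elements]\label{l:short}
  There is a constant $C_m\ge1000|S_2|$ such that the following hold for all
  $k\geq 2$, with $K=C_m18^k$.
  \begin{enumerate}
  \item[(a)] For $v\in X^k$ and a letter $x\ne v_1$ there is $\pi_{v,x}$ with
    trivial sections on level $k$ such that $o.\pi_{v,x}=v$, $1.\pi_{v,x}=x$
    and $|\pi_{v,x}|_0\le K$.
  \item[(b)] For $w,w'\in X^{k-1}$ there is $\kappa$ with trivial sections on
    level $k-1$ such that $w.\kappa=w'$ and $|\kappa|_0\le K$. Also
    $|1*s|_0\le K$ for $s\in S_0$.
  \item[(c)] For $d\in\{1,2\}$, $s\in S_{d-1}$ and $u\in U$ there is $s_u$
    with $|s_u|_d\le K$ that fixes every vertex $o^ju'$, where $j\ge0$ and
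    $u'\in U$. Its section there is $s$ if $u'=u$, and is trivial otherwise.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We count lengths using all $\alpha_{i,\sigma}$, $\sigma\in\Alt(m)$, of the
  permitted degrees. This changes them by a factor depending only on $m$.

  Let $x,y,y'$ be distinct letters. A conjugate of $\alpha_{0,\sigma}$ by an
  element of $\Alt(m)$ has section $\sigma$ at $x$, and its only other
  non-trivial first-level section is at $y$. Take the same kind of element for
  $\sigma'$ and $y'$. The commutator of the two is $x*[\sigma,\sigma']$. Every
  element of $\Alt(m)$ is a commutator in $\Alt(m)$ \citep{Ore}, so $x*\sigma$
  has length at most $12$. Next,
  $0*\alpha_{i,\sigma}=\alpha_{i,\sigma}(1*\alpha_{i-1,\sigma})^{-1}$, and a
  conjugation moves $0$ to $x$. So $x*\alpha_{0,\sigma}$ has length at most
  $15$ in $G_0$, and $x*\alpha_{1,\sigma}$ has length at most $18$ in $G_1$. By
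  induction, in both $G_0$ and $G_1$ the homomorphism $g\mapsto v*g$ multiplies
  lengths by at most $18^{|v|}$.

  For (a) and (b), change one letter at a time, from the last to the first,
  using elements $v*\sigma$. In (a), let the final element of $\Alt(m)$ send
  $0$ to $v_1$ and $1$ to $x$. For (c), write $u=1w$ and take
  $s_u=\widehat{w*s}$.
\end{proof}

Part (a) and \eqref{e:word} give a criterion that we use repeatedly:
\begin{equation}\label{e:criterion}
  \text{if }\ \avg_{(v,x)}\Phi(\pi_{v,x}z)\le0\ \text{ for all $z$, then }\
  [\Phi]_0\le2K\|\Phi\|_\infty .
\end{equation}

\section{Optimized sums along the zero ray}\label{s:sums}

Evaluating $s$-odd functions at the sections $z(o^ju)$ gives a matrix with one
row for each $j$ and one column for each $u\in U$. Multiplying $z$ by $s_u$
changes the sign of column $u$. We first study such matrices on their own.

\subsection*{Matrices}

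Fix $T\ge1000$ and $0<\tau\le1$, and put $L=1+\log(2T)$. Define the even convex
{\bf penalty} $P$ by $P(0)=P'(0)=0$ and $P''(x)=\min(\cosh x,T)$. It satisfies
\begin{gather}
  xP'(x)\ge2P(x),\qquad P(x)\ge T(|x|-L)^+,\qquad |P'(x)|\le2(1+P(x)),
  \label{e:P1}\\
  P(x+y)\le P(x)+P'(x)y+2(1+P(x))y^2\qquad\text{for }|y|\le1.\label{e:P2}
\end{gather}
The first inequality holds because $P'$ is convex on $[0,\infty)$. The second
holds because $P''(x)=T$ for $|x|\ge L-1$. For the other two, use $P''\le1+P$,
together with $(P')^2\le2PP''$ and $P''(x+y)\le e^{|y|}P''(x)$.

Let $y=(y_{iu})$ be a real matrix with at most $n$ rows and with columns
indexed by $U$, such that $\sum_i\max_uy_{iu}^2\le T^2$. For a vector $\chi$ of
row weights in $[0,1]$, put
\[
V_u=\sum_i\chi_iy_{iu},\qquad a=\avg_uV_u,\qquad x_u=\frac{V_u-a}T,\qquad
p=\avg_uP(x_u),
\]
and $J_y(\chi)=a-p-\tau\|\chi\|_2^2$. The function $J_y$ is strictly concave.
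Let $Q(y)\ge0$ be its maximum, and let $V_u(y),a(y),x_u(y),p(y)$ be the values
at the maximizer. For a matrix with no rows, all of these are zero.

\begin{lemma}\label{l:matrix}
  We have $p(y)\le Q(y)$. Moreover, there are functions
  $\varphi_u(y)\in[-1,1]$ such that
  \[
  \min(1,Q(y))\le4TL\avg_u\varphi_u(y),\qquad
  |\varphi_u(y)+\varphi_u(y')|\le8\sqrt{\frac{nT}{\tau N}},
  \]
  where $y'$ is $y$ with the sign of column $u$ changed.
\end{lemma}

\begin{proof}
  Let $\chi$ be the maximizer. Scaling $\chi$ down cannot increase $J_y$, so
  by \eqref{e:P1},
  \[
  a\ge\avg_ux_uP'(x_u)+2\tau\|\chi\|_2^2\ge2\big(p+\tau\|\chi\|_2^2\big).
  \]
  Hence $p\le a/2$ and $p\le Q\le a$. Let $\varphi_u$ be the point of $[-1,1]$
  nearest to $V_u/(TL+a)$. By \eqref{e:P1},
  \[
  (TL+a)\varphi_u\ge V_u-(V_u-a-TL)^+\ge V_u-P(x_u).
  \]
  Therefore
  \[
  \avg_u\varphi_u\ge\frac{a-p}{TL+a}\ge\frac{a}{2(TL+a)}
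  \ge\frac{\min(1,Q)}{4TL}.
  \]

  Now compare $y$ and $y'$ with the same, arbitrary, weights. For both
  matrices and every column, $|V|\le\sqrt n\,T$ and $|x|\le2\sqrt n$. On this
  range $P\le2nT$ and $|P'|\le2\sqrt n\,T$. The two values of $a$ differ by at
  most $2\sqrt n\,T/N$. Column $u$ changes $p$ by at most $2nT/N$, and the
  other columns together change it by at most $4nT/N$. Thus
  $|J_y-J_{y'}|\le8nT/N$.

  Let $\chi'$ maximize $J_{y'}$. By concavity of $a-p$, both
  $J_y(\chi)-J_y(\chi')$ and $J_{y'}(\chi')-J_{y'}(\chi)$ are at least
  $\tau\Delta^2$, where $\Delta=\|\chi-\chi'\|_2$. Adding these gives
  $\Delta^2\le8nT/(\tau N)$. By Cauchy--Schwarz,
  \[
  |V_u(y)+V_u(y')|\le T\Delta,\qquad |a(y)-a(y')|\le T\Delta+2\sqrt n\,T/N .
  \]
  Since $\varphi_u$ is odd in $V_u$, and is $1/T$-Lipschitz in each of $V_u$
  and $a\ge0$, we get $|\varphi_u(y)+\varphi_u(y')|\le2\Delta+2\sqrt n/N$. This
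  implies the last claim.
\end{proof}

\subsection*{Test functions}

Fix $d\in\{1,2\}$, $n\ge1$, $0<\theta\le1$ and numbers
$\beta_1,\dots,\beta_n\ge0$. We use the construction above with
\begin{equation}\label{e:T}
  T=\frac K\theta\Big(1+\sum_i\beta_i^2\Big)^{1/2},\qquad
  \tau=\frac\theta{Kn}.
\end{equation}
For $0\le j<n$ put $e_j=K\beta_{j+1}^2/T^2+|S_{d-1}|\tau$. Then
$\sum_je_j\le\theta$.

Suppose we are given $s$-odd functions $Y_{i,s}$ with $|Y_{i,s}|\le\beta_i$,
for $1\le i\le n$ and $s\in S_{d-1}$. For $0\le j\le n$ and $z\in W$, define
\[
y^{j,s}(z)=\Big(Y_{i,s}\big(z(o^{\,i-j-1}u)\big)\Big)_{j<i\le n,\ u\in U},
\qquad
D_j(z)=\min\Big\{7,\sum_{s\in S_{d-1}}Q\big(y^{j,s}(z)\big)\Big\}.
\]
Thus $D_n=0$. Both $D_j$ and the next lemma involve only the $Y_{i,s}$ with
$i>j$.

\begin{lemma}[Adding a row]\label{l:row}
  Let $0\le j<n$ and $M=\sum_s\avg_{u\in U}Y_{j+1,s}^u$. Then
  \[
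  \Big[\one_{\{D_{j+1}^o<4\}}\min(2,M^+)+D_{j+1}^o-D_j-e_j\Big]_0\le K^3 .
  \]
\end{lemma}

\begin{proof}
  Abbreviate $Y_s=Y_{j+1,s}$, $\beta=\beta_{j+1}$ and $D'=D_{j+1}^o$. The
  matrix $y^{j,s}(z)$ is $y^{j+1,s}(z(o))$ with the extra row
  $(Y_s^u(z))_{u\in U}$. Giving this row weight $0$ shows that $D_j\ge D'$. Put
  \[
  x_{u,s}(z)=x_u\big(y^{j+1,s}(z(o))\big),\qquad
  \Gamma=\frac1T\sum_s\avg_{u,u'\in U}P'(x_{u,s})\,\big(Y_s^u-Y_s^{u'}\big).
  \]
  Where $D'<4$, the inequality $p\le Q$ gives
  \begin{equation}\label{e:smallpen}
    \sum_s\avg_u\big(1+P(x_{u,s})\big)\le|S_{d-1}|+4\le K/100 .
  \end{equation}
  As $T\ge K\beta$, it follows from \eqref{e:P1} that $|\Gamma|\le1$ there.

  Let $I=\{D'<4,\ M>0\}$. On $I$, give the extra row weight $1$ and keep the
  other weights. By \eqref{e:P2} and \eqref{e:smallpen},
  \[
  \sum_sQ(y^{j,s})\ge D'+\min(2,M)-\Gamma-e_j .
  \]
  The right side is less than $7$, so it is also a lower bound for $D_j$. Hence
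  the function in the lemma is at most $\one_I\Gamma$ everywhere.

  It remains to bound the cost of $\one_I\Gamma$. Given $u,u'\in U$, use
  Lemma~\ref{l:short}(b) to choose $g=1*\kappa$ with $u.g=u'$. Replacing $z$ by
  $gz$ keeps $z(o)$ and permutes the sections at the vertices of $U$. So it
  preserves $\one_I$ and $x_{u,s}$, and it turns $Y_s^u$ into $Y_s^{u'}$. With
  $b_{u,s}=\one_{\{D'<4\}}|P'(x_{u,s})|$, every measure $\mu$ therefore
  satisfies
  \begin{align*}
  \mu\Big(\one_IP'(x_{u,s})\big(Y_s^u-Y_s^{u'}\big)\Big)
  &\le\beta\,\big\|b_{u,s}\cdot(\mu-g\mu)\big\|_1\\
  &\le\beta K\sum_{s'\in S_0}\big\|b_{u,s}\cdot(\mu-(1*s')\mu)\big\|_1 .
  \end{align*}
  For the second line, write $g$ as a product of at most $K$ elements $1*s'$,
  and note that $b_{u,s}$ depends only on $z(o)$, so is invariant under all of
  them. By \eqref{e:smallpen}, $(\beta/T)\sum_s\avg_ub_{u,s}\le1$ pointwise.
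  Hence
  \[
  \mu(\one_I\Gamma)\le K\sum_{s'\in S_0}\|\mu-(1*s')\mu\|_1
  \le2K^2|S_0|\,\partial_0\mu\le K^3\partial_0\mu.\qedhere
  \]
\end{proof}

The next lemma is where the generators of degree $d$ enter. The cost of $D_0$
is controlled by the $\ell^2$ norm of $(\beta_i)$, rather than by its $\ell^1$
norm.

\begin{lemma}[Square-root cancellation]\label{l:sqrt}
  If $N\ge T^8n^2$, then $[D_0-\theta]_d\le K^2TL$.
\end{lemma}

\begin{proof}
  Put $\varphi_{u,s}(z)=\varphi_u(y^{0,s}(z))$. By Lemma~\ref{l:short}(c), the
  matrix $y^{0,s}(s_uz)$ is $y^{0,s}(z)$ with the sign of column $u$ changed.
  Since $D_0\le7\sum_s\min(1,Q(y^{0,s}))$, Lemma~\ref{l:matrix} gives
  \[
  D_0(z)\le14TL\sum_s\avg_u\big(\varphi_{u,s}(z)-\varphi_{u,s}(s_uz)\big)
  +112\,|S_{d-1}|\,TL\sqrt{\frac{nT}{\tau N}} .
  \]
  By \eqref{e:word}, the first term has cost at most
  $28|S_{d-1}|KTL\le K^2TL$. Using $L\le T$ and $K/\theta\le T$, the second
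  term is at most $\theta\sqrt{T^8n^2/N}\le\theta$.
\end{proof}

\section{Balanced sequences}\label{s:balanced}

Call a sequence of functions $R_0,\dots,R_n:W\to[-1,1]$
{\bf $\Theta$-balanced} if
\[
R_n\le0\qquad\text{and}\qquad[R_j-R_{j+1}^o]_0\le\Theta\quad(0\le j<n).
\]
The triangle inequality alone bounds the cost of $R_0$ by a quantity that is
exponential in $n$. The following proposition is the core of
Theorem~\ref{T:lower}.

\begin{proposition}\label{p:balanced}
  Let $d\in\{1,2\}$, and put $A_1=10$ and $A_2=50$. Suppose that $n\ge1$,
  $\Theta\ge\max(K,\log n)$ and $N\ge\Theta^{8A_d}n^6$. Then every
  $\Theta$-balanced sequence $R_0,\dots,R_n$ satisfies
  \[
  [R_0-3/\Theta]_d\le\Theta^{A_d}\,n^{1-d/2}.
  \]
\end{proposition}

\begin{proof}
  We treat the two cases together. The case $d=2$ uses the finished case $d=1$.
  Put $\theta=1/\Theta$, and
  \begin{align*}
    w_j&=1, & \theta'&=0, & \beta_j&=4\Theta^3 &&\text{if }d=1,\\
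    w_j&=1/(j+1), & \theta'&=\Theta^{-3}, & \beta_j&=2\Theta^{42}/\sqrt j
    &&\text{if }d=2.
  \end{align*}
  These determine $T$, $\tau$ and the $e_j$ of Section~\ref{s:sums}. We will
  choose the functions $Y_{j,s}$ in the order $j=n,n-1,\dots,1$. Once those
  with index greater than $j$ are chosen, $D_j$ is defined, and we put
  \[
  \psi_j=R_j-D_j-\sum_{i=j}^{n-1}(e_i+w_i\theta').
  \]
  The sum is at most $2\theta$, so $-10\le\psi_j\le1-D_j$. We require of
  $Y_{j,s}$ that it be $s$-odd and bounded by $\beta_j$, and that
  \begin{equation}\label{e:choice}
    2w_{j-1}(\psi_j-\theta')\le\sum_{s\in S_{d-1}}Y_{j,s}.
  \end{equation}
  Since $\psi_n=R_n\le0$, we can start with $Y_{n,s}=0$. Let $0\le j<n$, and
  assume the choice has been made for all indices greater than $j$.

  \emph{Step 1.} We show that
  \begin{equation}\label{e:step}
    \big[\psi_j-(1-w_j)\psi_{j+1}^o\big]_0\le2\Theta^3 .
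  \end{equation}
  Put $\psi=\psi_{j+1}-\theta'$ and
  $E=2\cdot\one_{\{D_{j+1}^o<4\}}\big(\avg_{u\in U}\psi^u\big)^+$. Then
  \[
  \psi_j-(1-w_j)\psi_{j+1}^o
  =\big(R_j-R_{j+1}^o\big)+\big(w_jE+D_{j+1}^o-D_j-e_j\big)
  +w_j\big(\psi^o-E\big).
  \]
  The first term has cost at most $\Theta$. By \eqref{e:choice} and $\psi\le1$,
  the second is bounded above by the function in Lemma~\ref{l:row}, so it has
  cost at most $K^3$.

  For the third term we check \eqref{e:criterion} for $\Phi=\psi^o-E$. Fix $z$.
  For a letter $x$, let $b_x$ be the average of $\psi(z(v))$ over
  $v\in xX^{k-1}$, and let $b=\avg_xb_x$. Then
  \[
  \avg_{(v,x)}\Phi(\pi_{v,x}z)
  =b-2\avg_{(v,x)}\one_{\{D_{j+1}(z(v))<4\}}\,b_x^+ .
  \]
  This is at most $0$ if $b\le0$. If $b>0$, then $\avg_vD_{j+1}(z(v))<1$,
  because $\psi\le1-D_{j+1}$. So fewer than a quarter of the words $v\in X^k$
  have $D_{j+1}(z(v))\ge4$. For each $x$, the indicator is then $1$ for at
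  least half of the words with $v_1\ne x$, and the right side is at most
  $b-\avg_xb_x^+\le0$. As $|\Phi|\le13$, we get $[\Phi]_0\le26K$. This proves
  \eqref{e:step}.

  \emph{Step 2.} For $j\ge1$ we choose $Y_{j,s}$. By Lemma~\ref{l:dual}, it is
  enough to show that $2w_{j-1}[\psi_j-\theta']_{d-1}\le\beta_j$. If $d=1$,
  this is \eqref{e:step}. If $d=2$, let $j'=\min(n,\lceil2j/\theta'\rceil)$ and
  consider
  \[
  \widetilde R_i=\frac1{11}\Big(\frac ji\,\psi_i-\frac{\theta'}2\Big),
  \qquad j\le i\le j'.
  \]
  We have $|\widetilde R_i|\le1$ and $\widetilde R_{j'}\le0$. Since
  $1-w_i=i/(i+1)$,
  \[
  \widetilde R_i-\widetilde R_{i+1}^o
  =\frac j{11i}\big(\psi_i-(1-w_i)\psi_{i+1}^o\big).
  \]
  By \eqref{e:step}, which is known for all indices $i\ge j$, the sequence is
  $\Theta^4$-balanced. Also $j'-j\le\min(n,2j\Theta^3)$. The case $d=1$, with
  $\Theta^4$ in place of $\Theta$, applies because $N\ge\Theta^{320}n^6$. As
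  $33\Theta^{-4}\le\theta'/2$, it gives
  \[
  [\psi_j-\theta']_1\le11\big[\widetilde R_j-3\Theta^{-4}\big]_1
  \le11\,\Theta^{40}\sqrt{2j\Theta^3}\le\Theta^{42}\sqrt j .
  \]
  Since $w_{j-1}=1/j$, this is the required bound.

  \emph{Step 3.} All the $Y_{j,s}$ are now chosen. Since $w_0=1$,
  \eqref{e:step} gives $[\psi_0]_0\le2\Theta^3$. By \eqref{e:T}, we have
  $T\le\Theta^6\sqrt n$ if $d=1$, and $T\le\Theta^{45}$ if $d=2$. In both cases
  $L\le\Theta$ and $N\ge T^8n^2$. Finally
  $R_0-3\theta\le\psi_0+(D_0-\theta)$, so Lemma~\ref{l:sqrt} yields
  \[
  [R_0-3\theta]_d\le2\Theta^3+\Theta^3T\le\Theta^{A_d}n^{1-d/2}.\qedhere
  \]
\end{proof}

\section{Isoperimetry and the main theorem}\label{s:main}

Make $W$ into a graph by joining $z$ to $sz$ for each $s\in S_d$. Right
translations are automorphisms of this graph. Let $\partial\Omega$ be the set
of edges leaving a finite set $\Omega$. If $\mu$ is uniform on $\Omega$, then
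$\partial_d\mu=|\partial\Omega|/|\Omega|$.

\begin{proposition}\label{p:iso}
  Let $d\in\{1,2\}$, $m>18^{800}$ and $\gamma'=2-d+3500/\log m$. For all large
  $V$, every $\Omega\subset W$ with $|\Omega|\le V$ satisfies
  \[
  |\partial\Omega|\ge c\,(\log\log V)^{-\gamma'/2}\,|\Omega| .
  \]
\end{proposition}

\begin{proof}
  Let $k$ be large, and put $\Theta=4K$, $n=\lfloor m^{k/12}\rfloor$ and
  $l=(n-1)k$. By the assumption on $m$, we have $N\ge\Theta^{400}n^6$. Also
  $\Theta\ge\log n$. Define
  \[
  \Psi(z)=\one_{\{0.z=0\}}-\frac1m,\qquad
  R_j=\avg_{v\in X^{l-jk}}\Psi^v\quad(0\le j<n),\qquad R_n=0 .
  \]
  For $j<n-1$ we have
  $R_j-R_{j+1}^o=\avg_{v\in X^k}R_{j+1}^v-R_{j+1}^o$, and for $j=n-1$ the
  difference is $\Psi$. Each of these functions has average zero over the
  points $\pi_{v,x}z$. By \eqref{e:criterion}, the sequence is
  $\Theta$-balanced.

  The non-trivial sections of a generator on level $l$ lie at words in
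  $\{0,1\}^l$. So an element $z$ with $|z|_d\le2^l$ has at most $4^l$
  non-trivial sections on that level, and
  $R_0(z)\ge1-(4/m)^l-1/m\ge1/2+3/\Theta$. By Proposition~\ref{p:balanced},
  every set $A$ contained in a ball of radius $2^l$ satisfies
  \begin{equation}\label{e:ball}
    |\partial A|\ge2\eps|A|,\qquad\text{where}\quad
    \eps=\frac1{4\Theta^{50}n^{1-d/2}}\ge c\,n^{-\gamma'/2}.
  \end{equation}
  The last inequality holds because $18^{50k}\le Cn^{600\log18/\log m}$ and
  $600\log18<1750$.

  We now pass from diameter to volume. Suppose that $\Omega$ is a non-empty
  finite set with $|\partial\Omega|\le\eps|\Omega|$, of the least possible
  size. Fix a point of $\Omega$, and let $A$ be the part of $\Omega$ within
  distance $i\le2^l$ of it. Let $b_{\rm in}$ and $b_{\rm out}$ count the edges
  from $A$ to $\Omega\setminus A$ and to $W\setminus\Omega$. By minimality,
  \[
  |\partial\Omega|-b_{\rm out}+b_{\rm in}=|\partial(\Omega\setminus A)|
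  \ge\eps(|\Omega|-|A|).
  \]
  So $b_{\rm in}-b_{\rm out}\ge-\eps|A|$, while
  $b_{\rm in}+b_{\rm out}\ge2\eps|A|$ by \eqref{e:ball}. Hence
  $b_{\rm in}\ge\eps|A|/2$, and increasing $i$ by one multiplies $|A|$ by at
  least $1+\eps/(2|S_d|)$. For large $k$ it follows that
  \[
  |\Omega|\ge\Big(1+\frac\eps{2|S_d|}\Big)^{2^l}>\exp\exp n .
  \]
  Given a large $V$, take the least $k$ with $n\ge\log\log V$. Then
  $n\le C\log\log V$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
  The elements of $S_d$ have bounded length in the generating set $S$, so
  $|\partial\Omega|\le C\sum_{s\in S}|s\Omega\setminus\Omega|$. The bound on
  $\Fol$ is then immediate from Proposition~\ref{p:iso}.

  The return probability is bounded by the usual argument through Cheeger's and
  Nash's inequalities \citep[see][]{Coulhon}, which we include. For finitely
  supported $f\ge0$ put
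  \[
  \mathcal D(f)=\|f\|_2^2-\|\zeta*f\|_2^2
  =\frac12\sum_g\zeta^{*2}(g)\,\|gf-f\|_2^2 .
  \]
  The support of $\zeta^{*2}$ generates a subgroup of index at most $2$ in
  $\M_{m,d}$. This subgroup contains $G_d$, which is generated by copies of the
  perfect group $\Alt(m)$. Hence $\|sf-f\|_2^2\le C\mathcal D(f)$ for
  $s\in S_d$. If $|\supp f|\le V$, then Proposition~\ref{p:iso} and the co-area
  formula give
  \[
  c\,(\log\log V)^{-\gamma'/2}\|f\|_2^2\le\sum_{s\in S_d}\|sf^2-f^2\|_1
  \le2\|f\|_2\sum_{s\in S_d}\|sf-f\|_2 .
  \]
  So $\mathcal D(f)\ge\Lambda\|f\|_2^2$ for such $f$, with
  $\Lambda=c(\log\log V)^{-\gamma'}$.

  Now let $f$ be a probability density with $\|f\|_2^2\ge4/V$. The function
  $(f-1/V)^+$ has support of size at most $V$, and therefore
  \[
  \mathcal D(f)\ge\mathcal D\big((f-1/V)^+\big)
  \ge\Lambda\big(\|f\|_2^2-2/V\big)\ge\Lambda\|f\|_2^2/2 .
  \]
  Applying this to the successive convolution powers of $\zeta$ gives
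  $p_{2t}=\|\zeta^{*t}\|_2^2\le\max(4/V,e^{-\Lambda t/2})$. Take $V=e^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
  For (a), embed the group in $\M_{m,d}$ by Theorem~\ref{t:embed}. By
  Theorem~\ref{T:upper}, any $\gamma$ with $2-d<\gamma<3-d-\log_m(m-1)$ will
  do. For (b), take $\M_{m,d}$ with $m$ so large that Theorem~\ref{T:lower}
  applies and $\gamma'<\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Amir et~al.(2013)Amir, Angel, and Vir{\'a}g]{AAV13}
G.~Amir, O.~Angel, and B.~Vir{\'a}g (2013).
\newblock Amenability of linear-activity automaton groups.
\newblock {\em J. Eur. Math. Soc.}, 15(3):705--730.

\bibitem[Amir et~al.(2025)Amir, Angel, and Vir{\'a}g]{AAV25}
G.~Amir, O.~Angel, and B.~Vir{\'a}g (2025).
\newblock Amenability of quadratic automaton groups.
\newblock {\em Groups Geom. Dyn.}, 19(1):169--185.

\bibitem[Amir and Vir{\'a}g(2014)]{AV14}
G.~Amir and B.~Vir{\'a}g (2014).
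\newblock Positive speed for high-degree automaton groups.
\newblock {\em Groups Geom. Dyn.}, 8(1):23--38.

\bibitem[Bartholdi et~al.(2010)Bartholdi, Kaimanovich, and Nekrashevych]{BKN}
L.~Bartholdi, V.~A. Kaimanovich, and V.~V. Nekrashevych (2010).
\newblock On amenability of automata groups.
\newblock {\em Duke Math. J.}, 154(3):575--598.

\bibitem[Coulhon(1996)]{Coulhon}
T.~Coulhon (1996).
\newblock Ultracontractivity and {N}ash type inequalities.
\newblock {\em J. Funct. Anal.}, 141(2):510--539.

\bibitem[Juschenko(2026)]{Juschenko26}
K.~Juschenko (2026).
\newblock A note on non-amenability of {T}hompson's group $F$.
\newblock arXiv:2612.04474.

\bibitem[Juschenko and Monod(2013)]{JM}
K.~Juschenko and N.~Monod (2013).
\newblock Cantor systems, piecewise translations and simple amenable groups.
\newblock {\em Ann. of Math. (2)}, 178(2):775--787.

\bibitem[Juschenko et~al.(2016)Juschenko, Nekrashevych, and de~la Salle]{JNS}
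K.~Juschenko, V.~Nekrashevych, and M.~de~la Salle (2016).
\newblock Extensions of amenable groups by recurrent groupoids.
\newblock {\em Invent. Math.}, 206(3):837--867.

\bibitem[OpenAI(2026)]{OpenAI26}
OpenAI (2026).
\newblock Thompson's group $F$ is nonamenable.
\newblock Preprint, \url{github.com/openai/math}.

\bibitem[Ore(1951)]{Ore}
O.~Ore (1951).
\newblock Some remarks on commutators.
\newblock {\em Proc. Amer. Math. Soc.}, 2:307--314.

\bibitem[Saloff-Coste and Zheng(2015)]{SZ}
L.~Saloff-Coste and T.~Zheng (2015).
\newblock Isoperimetric profiles and random walks on some permutation wreath
  products.
\newblock arXiv:1510.08830.

\bibitem[Sidki(2000)]{Sidki00}
S.~Sidki (2000).
\newblock Automorphisms of one-rooted trees: growth, circuit structure, and
  acyclicity.
\newblock {\em J. Math. Sci. (New York)}, 100(1):1925--1943.

\end{thebibliography}

\end{document}
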